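\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,geometry,hyperref}

\def\on{\operatorname}
\def\Tw{\on{Tw}}
\def\Span{\on{Span}}
\def\Mfd{\on{Mfd}}
\def\Cob{\on{Cob}}
\def\Cobf{\on{Cobf}}
\def\fr{\on{fr}}
\def\inte{\on{int}}
\def\pr{\on{pr}}
\def\op{{\on{op}}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\LL{\mathcal{L}}
\def\Sp{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem*{quest*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{const}[prop]{Construction}

\title{Algebras in spans and cobordisms with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a 2-Segal groupoid, or equivalently an algebra in spans, whose multiplication glues cobordisms along some of their boundary components. With its help, we prove that the loop space of the cobordism category with free boundary is equivalent to the scissors congruence $K$-theory of manifolds, in every dimension and for every parametrized tangential structure. This answers a question of Merling, Raptis, and Semikina.
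\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Cutting, pasting, and associativity}

Two manifolds are \emph{cut-and-paste equivalent} if one is obtained from the other by repeatedly cutting along a closed hypersurface and regluing by a diffeomorphism \cite{KKNO}. Once manifolds with boundary are admitted, the resulting group is presented by $[\emptyset]=0$ and the relations
\begin{equation}\label{eq:four}
[M]+[H\cap D]=[H]+[D],
\end{equation}
where $H$ and $D$ are pieces of $M$, cut off by closed hypersurfaces, whose interiors cover $M$. Hoekzema, Merling, Murray, Rovi, and Semikina \cite{HMMRS} organized these coverings into a \emph{category with squares} in the sense of \cite{CKMZ}, and so realized the cut-and-paste group as $\pi_0$ of a $K$-theory spectrum. Merling, Raptis, and Semikina \cite{MRS} extended the construction to bundles of manifolds over a space $B$, equipped with a tangential structure $\theta$. This gives a space $K^\square(\Mfd^\theta)$ and a topologized version $K^\square(\Mfd^\theta_\Delta)$, called the \emph{scissors congruence $K$-theory of $\theta$-manifolds}.

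More familiar kinds of $K$-theory start from a relation with three terms, encoded by Waldhausen's $S$-construction. The $S$-construction of an exact category is a \emph{2-Segal object} in the sense of \cite{DK,GKT}. By a theorem of Stern \cite{Stern}, a 2-Segal object $Y$ is the same thing as an associative algebra in spans, with multiplication
\begin{equation}\label{eq:span}
Y_1\times Y_1\longleftarrow Y_2\longrightarrow Y_1.
\end{equation}
Calle and Sarazola \cite{CS} have defined an $S$-construction for categories with squares, and given conditions under which it computes the $K$-theory and is 2-Segal.

For manifolds, the naive relation $[M]=[D]+[\overline{M\setminus D}]$ is wrong, since cutting creates new boundary. We repair it by letting the complement remember how it was attached, which makes it a cobordism. Two cobordisms can be glued by matching \emph{some} outgoing boundary components of the first with incoming components of the second. The possible matchings form a span \eqref{eq:span}, and our first result is that this is the right multiplication.

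\begin{theorem}\label{thm:one}
Let $B$ be a CW complex. Partial gluing of $\theta$-cobordisms defines an algebra in spans, and the corresponding 2-Segal groupoid $Y(\theta)$ satisfies
\[
K^\square(\Mfd^\theta)\simeq \Omega|Y(\theta)|.
\]
\end{theorem}

The precise statement is Theorem \ref{thm:alg}. Other 2-Segal objects made of surfaces, graphs, and trees with layers appear in \cite{BOORS,GKT}.

\subsection*{Cobordisms and twisted arrows}

The main aim of \cite{MRS} is to compare scissors congruence with the cobordism category of \cite{GMTW}. The two already differ on $\pi_0$. Merling, Raptis, and Semikina therefore pass to a larger category $\Cobf(\theta)$, whose morphisms may have \emph{free} boundary components belonging to neither source nor target. They construct a map from $\Omega B\Cobf(\theta)$ to $K$-theory and pose the following problem.

\begin{quest*}[{\cite[Introduction]{MRS}}]
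Is $\Omega B\Cobf(\theta)\to K^\square(\Mfd^\theta_\Delta)$ a weak equivalence, for oriented manifolds or for other parametrized tangential structures?
\end{quest*}

They prove that it is an isomorphism on $\pi_0$ for oriented manifolds over a point. We know of no earlier result in higher degrees. In algebraic settings, cobordism models for $K$-theory and the relation between spans and squares have been studied by Raptis and Steimle \cite{RS19,RS26}. We answer the question in full.

\begin{theorem}\label{thm:two}
For every dimension $d$ and every parametrized tangential structure $\theta$, the comparison map
\[
\Omega B\Cobf(\theta)\longrightarrow K^\square(\Mfd^\theta_\Delta)
\]
is a weak equivalence.
\end{theorem}

This is Theorem \ref{thm:main} below. The method comes from \cite{Stern}. There, an algebra in spans is first rewritten as a diagram on a twisted arrow category, whose objects are operations placed in a surrounding context. A functor which forgets the context is then shown to be a localization, using initial objects in its weak fibers and a criterion of Walde \cite{Walde}. What remains is a 2-Segal object.

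We apply the same procedure to manifolds. The grids of squares which define $K^\square$ turn out to form a twisted arrow construction on flags of submanifolds. The context of a flag $D_0\subset\cdots\subset D_q$ is the manifold $D_0$, and the weak fiber of the forgetful functor consists of all the manifolds which could take its place. This fiber need not have an initial object, but ever smaller collars serve the same purpose. Theorem \ref{thm:one} follows.

A cobordism sorts its boundary into incoming, outgoing, and free parts, whereas a manifold in a grid does not. The comparison map is therefore far from being an equivalence in each simplicial degree. However, a twisted arrow has two ends, and we may localize at either one. Doing so at each end in turn removes the extra data, and proves Theorem \ref{thm:two}. The argument is phrased in terms of semi-simplicial resolutions, a technique familiar from \cite{GRW}.

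\subsection*{Some consequences}

\begin{itemize}
\item The cut-and-paste groups of manifold bundles are identified in \cite{MRS} with $\pi_0$ of scissors congruence $K$-theory. By Theorem \ref{thm:two}, this group is $\pi_1B\Cobf(\theta)$, for any base and any tangential structure.
\item The Euler characteristic from scissors congruence $K$-theory to Waldhausen's $A(BO(d))$ factors through stable homotopy. It is shown in \cite{MRS} that the further map to $K(\ZZ)$ detects the Kervaire semicharacteristic on $\pi_1$. We determine its image in every degree: it is the image of $\pi_n^s\to K_n(\ZZ)$ (Corollary \ref{cor:euler}).
\item If cobordisms are equipped with germs of neighborhoods, the equivalence holds before any topology is introduced. In this form it also applies to the original spectrum of \cite{HMMRS} (Remark \ref{rmk:discrete}).
\end{itemize}

\section{The workbench: cuts, flags, and germs}

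This section introduces the groupoids which we will compare, and proves the contractibility statement on which the comparisons rest.

\subsection{Simplicial conventions}

We regard groupoids as objects of the $\infty$-category $\Sp$ of spaces, and we call homotopy fibers \emph{weak fibers}. For a simplicial or semi-simplicial space $Z$, in any number of variables, $|Z|$ denotes its colimit in $\Sp$. Forgetting degeneracies does not change $|Z|$. If $Z_\bullet\to Z_{-1}$ is an augmentation, then each weak fiber of $|Z|\to Z_{-1}$ is the realization of the degreewise weak fibers.

\begin{defn}
The \emph{twisted arrow construction} of a semi-simplicial space $Z$ is the bi-semi-simplicial space
\[
\Tw(Z)_{p,q}:=Z([p]^\op\oplus[q]),
\]
where $\oplus$ is the ordinal sum. Restriction to $[q]$ defines a map $\pr:\Tw(Z)_{p,q}\to Z_q$.
\end{defn}

When $Z$ is the nerve of a category, the diagonal of $\Tw(Z)$ is the edgewise subdivision of $Z$, that is, the nerve of the twisted arrow category.

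\begin{defn}\label{defn:2segal}
A simplicial space $Z$ is \emph{2-Segal} if, for all $m\geq 0$ and $1\leq j\leq n$, the square
\[
\begin{tikzcd}
Z_{n+m-1}\arrow[r]\arrow[d] & Z_m\arrow[d,"{\{0,m\}}"]\\
Z_n\arrow[r,"{\{j-1,j\}}"'] & Z_1
\end{tikzcd}
\]
obtained by substituting $[m]$ for the edge $\{j-1,j\}$ of $[n]$ is a pullback.
\end{defn}

The theorem of \cite{Stern} identifies 2-Segal spaces $Z$ with associative algebras in $\Span(\Sp)$. The underlying object of the algebra is $Z_1$.

\subsection{Bundles and cuts}

The next two definitions are those of \cite[Section 2]{MRS}.

\begin{defn}
A \emph{parametrized tangential structure} $\theta$ consists of a space $B$ of the homotopy type of a CW complex, a fibration $X\to B$, and a numerable vector bundle $\xi$ of rank $d$ on $X$. A \emph{$\theta$-manifold} is a numerable bundle $\pi:M\to B$ of compact smooth $d$-manifolds with boundary, together with a bundle map $T_\pi M\to\xi$ over $B$. Embeddings of $\theta$-manifolds are fiberwise smooth and preserve these bundle maps.

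An \emph{SK-embedding} is an embedding $f:M\to M'$ such that $f^{-1}(\partial M')$ is open in $\partial M$. A commutative square of SK-embeddings is \emph{distinguished} if it is fiberwise a pushout of spaces. A \emph{$(p,q)$-grid} is a diagram $(M_{ij})$, indexed by $[p]\times[q]$, all of whose squares are distinguished. Grids form a bisimplicial set $G=G(\theta)$, and
\[
K^\square(\Mfd^\theta):=\Omega|G(\theta)|,
\]
with loops based at the empty manifold.
\end{defn}

\begin{defn}
Let $\theta_n$ be the pullback of $\theta$ to $B\times\Delta^n$. Given spaces $Z(\theta)$ depending functorially on $\theta$, their \emph{thickening} is
\[
Z(\theta)^\Delta:=\big|[n]\mapsto Z(\theta_n)\big|.
\]
One sets $K^\square(\Mfd^\theta_\Delta):=\Omega|G(\theta)|^\Delta$.
\end{defn}

From now until the proof of Theorem \ref{thm:main}, we assume that $B$ is a CW complex. In particular, it is paracompact.

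\begin{defn}
A \emph{cut} of a $\theta$-manifold $M$ is the image $D\subset M$ of an SK-embedding. We write $\inte D$ and $\fr D$ for its interior and frontier as a subset of $M$, and put $D^c:=M\setminus\inte D$. For two cuts, we write
\begin{itemize}
\item $D\leq D'$ if $D\subset D'$ and the inclusion is an SK-embedding;
\item $D<D'$ if $D\subset\inte D'$.
\end{itemize}
\end{defn}

Locally on $B$, an SK-embedding is isomorphic to a constant one \cite[Section 2.3]{MRS}. Thus $\fr D$ is a bundle of closed hypersurfaces disjoint from $\partial M$, and $D^c$ is a cut with the same frontier. An inclusion $D\subset D'$ satisfies $D\leq D'$ precisely when $\fr D\cap\fr D'$ is open in $\fr D$. In particular, $D<D'$ implies $D\leq D'$. Passing to complements reverses both relations. Note that $D<D$ holds when $\fr D$ is empty.

\subsection{Flags and germs}

\begin{defn}
Let $A$ and $A'$ be $\theta$-manifolds with closed subsets $K$ and $K'$. A \emph{germ} $(A,K)\to(A',K')$ is represented by a fiberwise diffeomorphism between open neighborhoods of $K$ and $K'$ which preserves $\theta$-structures and takes $K$ onto $K'$. Two representatives are identified if they agree near $K$.
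\end{defn}

\begin{defn}
We use two types of flags in a $\theta$-manifold $M$, denoted $w$ and $s$. Each flag $D$ has a \emph{domain} $A(D)\subset M$.
\begin{itemize}
\item A \emph{weak $q$-flag} is a chain of cuts $D_0\leq\cdots\leq D_q$. Its domain is $A(D):=D_q$.
\item A \emph{strict $q$-flag} is a chain of cuts $D_0<\cdots<D_q$, together with real \emph{labels} $a_0<\cdots<a_q$. Its domain is $A(D):=M$.
\end{itemize}
A germ \emph{preserves} flags $D$ and $D'$ if some representative identifies the part of each $D_j$ in its source with the part of $D'_j$ in its target. For strict flags, we also require the labels to agree.
\end{defn}

\begin{const}\label{const:Y}
For $y\in\{w,s\}$, we define a groupoid $Y^y_q$. Its objects are pairs $(M,D)$, where $D$ is a $q$-flag of type $y$ in $M$. Put
\[
L(D):=\overline{A(D)\setminus D_0},\qquad K(D):=D_q\cap L(D).
\]
The morphisms are the flag-preserving germs
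\[
(A(D),K(D))\to(A(D'),K(D')).
\]
Deleting cuts and restricting germs makes $Y^y$ a semi-simplicial groupoid. Repeating cuts makes $Y^w$ simplicial. We also write $Y(\theta):=Y^w$.
\end{const}

Both groupoids see only the region between $D_0$ and $D_q$, and a germ of $D_0$ along that region. The groupoid $Y^s_q$ sees in addition a germ beyond the frontier of $D_q$. In particular, $Y^w_0$ is contractible, while $Y^s_0$ consists of labeled germs of hypersurfaces.

\begin{const}\label{const:T}
For $x,y\in\{w,s\}$, we define a groupoid $T^{xy}_{p,q}$. Its objects are triples $(M,H,D)$, where $H$ is a $p$-flag of type $x$ in $M$, $D$ is a $q$-flag of type $y$ in $M$, and
\begin{equation}\label{eq:cover}
\inte H_0\cup\inte D_0=M.
\end{equation}
If both flags are strict, with labels $b_i$ and $a_j$ respectively, we also require $a_0+b_0>0$. The morphisms are the germs between the pairs
\[
\big(A(H)\cap A(D),\ H_p\cap D_q\big)
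\]
which preserve both flags. Deleting cuts makes $T^{xy}$ a bi-semi-simplicial groupoid.

By \eqref{eq:cover}, we have $L(D)\subset\inte H_0$. Morphisms therefore restrict to germs on $(A(D),K(D))$, and forgetting $H$ defines a functor
\[
\LL:T^{xy}_{p,q}\to Y^y_q.
\]
Every strict flag has an underlying weak flag. Restricting germs gives maps
\[
Y^s\to Y^w,\qquad T^{sy}\to T^{wy},\qquad T^{xs}\to T^{xw},
\]
which commute with $\LL$.
\end{const}

\begin{rmk}\label{rmk:symmetry}
Exchanging $H$ and $D$ is an isomorphism $T^{xy}_{p,q}\cong T^{yx}_{q,p}$. Moreover, \eqref{eq:cover} says exactly that $H_0^c<D_0$. An object of $T^{ss}_{p,q}$ is thus a single strict flag
\[
H_p^c<\cdots<H_0^c<D_0<\cdots<D_q
\]
with labels $-b_p<\cdots<-b_0<a_0<\cdots<a_q$. The morphisms also agree, so that $T^{ss}\cong\Tw(Y^s)$. Under this isomorphism, $\LL$ corresponds to $\pr$.
\end{rmk}

\subsection{Fillings}

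\begin{const}
Fix a $\theta$-manifold $V_0$, an open and closed subset $S\subset\partial V_0$, and a non-empty open interval $J\subset\RR$. A \emph{filling} of $(V_0,S)$ is a $\theta$-manifold $V$ together with a germ $\iota:(V_0,S)\to(V,S')$, where $S'\subset\partial V$ is open and closed.

For $x\in\{w,s\}$, let $F^x_p$ be the groupoid of triples $(V,\iota,N)$, where $(V,\iota)$ is a filling and $N$ is a $p$-flag of type $x$ in $V$ with $S'\subset N_0$. Labels, if present, must lie in $J$. Since frontiers avoid $\partial V$, the cut $N_0$ is a neighborhood of $S'$. The morphisms are the flag-preserving germs between the pairs $(A(N),N_p)$ which commute with $\iota$. Deleting cuts makes $F^x$ a semi-simplicial groupoid.
\end{const}

\begin{lem}\label{lem:fillings}
The spaces $|F^w|$ and $|F^s|$ are contractible.
\end{lem}

\begin{proof}
Choose a fiberwise collar $S\times[0,1]\subset V_0$. For a continuous function $f:B\to(0,1]$, put
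\[
U_f:=\{(z,t)\in S\times[0,1]\mid t\leq f(\pi(z))\}.
\]
Since $S$ has compact fibers and $B$ is paracompact, every neighborhood of $S$ contains some $U_f$.

For $b\in J$, we define a semi-simplicial groupoid $E^{f,b}$. An object in degree $p$ is an object $(V,\iota,N)$ of $F^x_p$ whose labels, if any, exceed $b$, together with an embedding of $\theta$-manifolds $U_f\to N_0$ representing $\iota$. The morphisms are those of $F^x_p$ which commute with these embeddings.

Decreasing $f$ and $b$ makes the $E^{f,b}$ into a filtered diagram. Every germ $\iota$ has such a representative for small enough $f$, and every equation between germs along $S$ holds on some $U_f$. The colimit of the diagram is therefore $F^x$. The space $|F^x|$ is non-empty, as we may take $V=N_0=V_0$. It thus suffices to show that each map $|E^{f,b}|\to|F^x|$ is null-homotopic.

Given an object of $E^{f,b}_p$, let $N_{-1}\subset V$ be the image of $U_{f/2}$. This is a cut containing $S'$, and $N_{-1}<N_0$. We place it at the start of the flag, with label $b$ in the strict case. This defines functors
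\[
h:E^{f,b}_p\to F^x_{p+1}
\]
such that $d_0h$ is the forgetful functor, and $d_{i+1}h=hd_i$ when $p\geq1$. Moving linearly from the $0$-th face of a simplex to the opposite vertex is then a homotopy from the forgetful map to the composite
\[
|E^{f,b}|\to F^x_0\to|F^x|,
\]
in which the first map sends an object to $(V,\iota,N_{-1})$. The chosen embedding of $U_f$ gives an isomorphism from the fixed object $(V_0,\on{id},U_{f/2})$ to $(V,\iota,N_{-1})$. This isomorphism is natural, and is unchanged by the face maps of $E^{f,b}$. Hence $|E^{f,b}|\to F^x_0$ is null-homotopic.
\end{proof}

\section{Squares and algebras in spans}

\subsection{Conditions on grids}

We begin by expressing distinguished squares in terms of flags. A square of SK-embeddings is distinguished precisely when, inside its last term, the two middle terms cover and intersect in the first term. Let $\widehat G_{p,q}$ be the groupoid of $(p,q)$-grids and their isomorphisms.

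\begin{lem}\label{lem:grids}
The formula $M_{ij}:=H_i\cap D_j$ defines equivalences of groupoids $T^{ww}_{p,q}\to\widehat G_{p,q}$, compatible with the face maps.
\end{lem}

\begin{proof}
On the open set $\inte D_0$, the subset $M_{ij}$ agrees with $H_i$. On $\inte H_0$, it agrees with $D_j$. These open sets cover $M$, so the $M_{ij}$ are cuts and their inclusions are SK-embeddings. On each of the two open sets, every square has a pair of parallel identities. The squares are therefore distinguished.

An isomorphism of grids is an isomorphism of the terms $M_{pq}=H_p\cap D_q$ which preserves the subsets $M_{iq}$ and $M_{pj}$. Hence the functor is fully faithful.

Conversely, given a grid, identify its terms with cuts of $M:=M_{pq}$, and set $H_i:=M_{iq}$ and $D_j:=M_{pj}$. Then $M_{ij}=H_i\cap D_j$ and $H_0\cup D_0=M$. It remains to check \eqref{eq:cover}. Suppose that $z$ lies in neither interior. Since $M\setminus H_0$ is an open subset of $D_0$, we have $z\in H_0$, and so $z\in\fr H_0$. Likewise $z\in\fr D_0$. Thus $z$ is a point of $M_{00}$ which lies on the boundary of both $H_0$ and $D_0$. An SK-embedding is open at every point which it sends to the boundary. Consequently $H_0$, $M_{00}$, and $D_0$ agree near $z$. But then $D_0=H_0\cup D_0=M$ near $z$, contradicting $z\in\fr D_0$.
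\end{proof}

\begin{lem}\label{lem:iso}
For each $q$, the map $|G_{\bullet,q}|\to|\widehat G_{\bullet,q}|$ is an equivalence.
\end{lem}

\begin{proof}
The simplicial set $G_{\bullet,q}$ is the nerve of a category $\mathcal{R}_q$, whose objects are rows of $q$ SK-embeddings. The groupoid $\widehat G_{p,q}$ is that of functors $[p]\to\mathcal{R}_q$. As $p$ varies, the $m$-simplices of these groupoids form the nerve of the category of strings of $m$ isomorphisms in $\mathcal{R}_q$. The inclusion of $\mathcal{R}_q$ into this category is an equivalence. Realizing in $m$ gives the claim.
\end{proof}

From here on, we identify $\widehat G$ with $T^{ww}$.

\subsection{The localization}

We now forget the context of a flag.

\begin{prop}\label{prop:loc}
For all $x,y\in\{w,s\}$ and $q\geq0$, the map
\[
\LL:|T^{xy}_{\bullet,q}|\to Y^y_q
\]
is an equivalence. Hence so is $\LL:|T^{xy}|\to|Y^y|$.
\end{prop}

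\begin{proof}
Fix $(M,D)\in Y^y_q$, and abbreviate $A:=A(D)$, $L:=L(D)$, and $K:=K(D)$. Let $S:=D_0\cap L$ be the frontier of $D_0$ in $A$. Then
\[
A=D_0\cup_S L,\qquad S\subset K\subset L,
\]
and $S$ is open and closed in $\partial D_0$. Let $F^x$ be the semi-simplicial groupoid of fillings of $(D_0,S)$, where $J=(-a_0,\infty)$ if $x=y=s$, and $J=\RR$ otherwise. By Lemma \ref{lem:fillings}, it suffices to identify the weak fiber of $\LL$ over $(M,D)$ with $F^x$.

An object of the weak fiber in degree $p$ is a triple $(M',H',D')\in T^{xy}_{p,q}$ with a flag-preserving germ $\alpha:(A,K)\to(A',K')$. We send it to the filling
\[
V:=D'_0,\qquad \iota:=\alpha|_{D_0},\qquad N_i:=H'_i\cap D'_0.
\]
By \eqref{eq:cover}, the frontiers of the $H'_i$ lie in $\inte D'_0$, and $S':=\alpha(S)$ lies in $H'_0$. So $N$, with the labels of $H'$, is a flag of the required kind. Restricting germs, we obtain a functor to $F^x_p$ which commutes with the face maps.

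\emph{Full faithfulness.} Since $L'\subset\inte H'_0$, we have decompositions
\[
A(H')\cap A'=A(N)\cup_{S'}L',\qquad H'_p\cap D'_q=N_p\cup_{S'}K'.
\]
A morphism of $T^{xy}_{p,q}$ is therefore the same as a pair of flag-preserving germs, one on $(A(N),N_p)$ and one on $(A',K')$, which agree on a neighborhood of $S'$ in $V$. Indeed, given such a pair, we use the first germ on $A(N)\setminus S'$, and the second on the union of $L'$ with that neighborhood. For a morphism in the weak fiber, the germ on $(A',K')$ is prescribed by the identifications $\alpha$. What remains is a germ on $(A(N),N_p)$ commuting with $\iota$, that is, a morphism of $F^x_p$.

\emph{Essential surjectivity.} Let $(V,\iota,N)\in F^x_p$. Represent $\iota$ on an open collar $U$ of $S$ in $D_0$. Glue the open subset $U\cup L$ of $A$ to $V\setminus S'$ along $U\setminus S$. The result is a $\theta$-manifold
\[
M'=V\cup_S L,
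\]
which is locally trivial over $B$ by isotopy extension for collars. Put
\[
H'_i:=N_i\cup L,\qquad D'_j:=V\cup(D_j\cap L),
\]
with the given labels. These are flags of types $x$ and $y$. They satisfy \eqref{eq:cover} because $N_0$ is a neighborhood of $S'$ in $V$. The inclusion of $U\cup L$ in $M'$ provides $\alpha$, and the resulting object is sent to $(V,\iota,N)$.
\end{proof}

For $x=y=w$, the proposition says that $Y^w_q$ is the $\infty$-categorical localization of $\mathcal{R}_q$ at all of its morphisms.

\subsection{The algebra of partial gluings}

\begin{prop}\label{prop:2segal}
The simplicial groupoid $Y(\theta)=Y^w$ is 2-Segal.
\end{prop}

\begin{proof}
For $(D_0\leq D_1)\in Y^w_1$, let $I_m(D_0,D_1)$ be the set of chains of cuts
\[
D_0=C_0\leq C_1\leq\cdots\leq C_m=D_1.
\]
For $m=0$, this is a point if $D_0=D_1$ and is empty otherwise. Any intermediate cut $C$ is the union of $D_0$ with its intersection with $K:=\overline{D_1\setminus D_0}$, and the frontier of $C$ in $D_1$ lies in $K$. A morphism $\alpha$ of $Y^w_1$ therefore induces a bijection between the sets $I_m$, given by
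\[
C\mapsto D'_0\cup\alpha(C\cap K).
\]

Consider the square of Definition \ref{defn:2segal}. Its vertical functors change neither $A(D)$ nor $K(D)$, so they are faithful. Transporting cuts as above identifies the weak fiber of $Y^w_{n+m-1}\to Y^w_n$ over $(M,D)$ with the set $I_m(D_{j-1},D_j)$. It identifies the weak fiber of $Y^w_m\to Y^w_1$ over $(D_{j-1}\leq D_j)$ with the same set, and the map between the fibers with the identity. The square is thus a pullback.
\end{proof}

\begin{rmk}
An object of $Y^w_1$ is a cobordism $\overline{D_1\setminus D_0}$ with a germ of an extension past its incoming boundary. The rest of its boundary counts as outgoing. In a $2$-simplex, each incoming component of the second layer is attached either to the first layer or to $D_0$. The span \eqref{eq:span} therefore records all partial gluings of two cobordisms.
\end{rmk}

Lemmas \ref{lem:grids} and \ref{lem:iso} and Propositions \ref{prop:loc} and \ref{prop:2segal} together give our first theorem.

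\begin{thm}\label{thm:alg}
Let $B$ be a CW complex. Then $Y(\theta)$ is a 2-Segal groupoid with $Y(\theta)_0\simeq\ast$, and so defines an algebra in $\Span(\Sp)$. The functor $\LL$ induces an equivalence
\[
K^\square(\Mfd^\theta)\simeq\Omega|Y(\theta)|.
\]
\end{thm}

\section{Cobordisms with free boundary}

We now compare the cobordism category with the same algebra. In this section, $\RR^\infty_+$ denotes $[0,\infty)\times\RR^\infty$.

\subsection{The comparison map}

Models for cobordism categories differ in their handling of identities and collars. We fix one model for the constructions of \cite[Section 4]{MRS}, and explain in Remark \ref{rmk:conventions} why the choice does not matter.

\begin{defn}
An object of the discrete category $\Cobf^\delta(\theta)$ consists of a level $a\in\RR$, a bundle $\Sigma\subset B\times\{a\}\times\RR^\infty_+$ of neatly embedded closed $(d-1)$-manifolds, and a bundle map $\RR\oplus T_\pi\Sigma\to\xi$ over $B$.

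A non-identity morphism from level $a$ to level $a'>a$ is a neatly embedded $\theta$-manifold
\[
W\subset B\times[a,a']\times\RR^\infty_+.
\]
Together with its $\theta$-structure, it must be a cylinder on the source near $a$ and a cylinder on the target near $a'$. The remainder of $\partial W$ is the \emph{free boundary}. Composition is given by union.

Let $N=N(\theta)$ be the semi-simplicial set of chains of non-identity morphisms. Then $|N(\theta)|$ is the classifying space of $\Cobf^\delta(\theta)$, and one sets
\[
B\Cobf(\theta):=|N(\theta)|^\Delta.
\]
\end{defn}

We extend the composite cobordism of a simplex of $N$ by infinite cylinders at both ends. We write $W[r,t]$ for the part lying over an interval $[r,t]$.

\begin{const}
An element of $\Tw(N)_{p,q}$ is a chain of cobordisms with levels
\[
-b_p<\cdots<-b_0<a_0<\cdots<a_q.
\]
The \emph{comparison map} $\varphi:\Tw(N)\to G$ sends it to the grid $M_{ij}:=W[-b_i,a_j]$. A typical square of this grid is
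\[
\begin{tikzcd}
{W[-b_0,a_0]}\arrow[r,hook]\arrow[d,hook] & {W[-b_0,a_1]}\arrow[d,hook]\\
{W[-b_1,a_0]}\arrow[r,hook] & {W[-b_1,a_1]}.
\end{tikzcd}
\]
After realizing and thickening, we obtain maps
\begin{equation}\label{eq:comparison}
B\Cobf(\theta)\overset{\pr}{\longleftarrow}|\Tw(N)|^\Delta\overset{\varphi}{\longrightarrow}|G|^\Delta.
\end{equation}
\end{const}

\begin{const}
We define $u:N\to Y^s$. A simplex with levels $a_0<\cdots<a_q$ is sent to
\[
M:=W[a_0-1,a_q+1],\qquad D_j:=W[a_0-1,a_j],
\]
with labels $a_j$. Here $K(D)=W[a_0,a_q]$. Since cobordisms are cylindrical near each level, $u$ commutes with the face maps up to germs of identity maps. These isomorphisms are automatically coherent. Using Remark \ref{rmk:symmetry}, we get a commutative diagram
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
\Tw(N)\arrow[r,"\Tw(u)"]\arrow[d,"\pr"'] & T^{ss}\arrow[r]\arrow[d,"\LL"] & T^{ww}\arrow[d,"\LL"]\\
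N\arrow[r,"u"'] & Y^s\arrow[r] & Y^w.
\end{tikzcd}
\end{equation}
Its top row is the composite of $\varphi$ with $G\to\widehat G\simeq T^{ww}$. We denote its bottom row by $\psi$.
\end{const}

\subsection{Localizing at both ends}

\begin{prop}\label{prop:ends}
The maps $|T^{ss}|\to|T^{ww}|$ and $|Y^s|\to|Y^w|$ are equivalences.
\end{prop}

\begin{proof}
For either type $y$, the map $|T^{sy}|\to|T^{wy}|$ lies over $|Y^y|$. By Proposition \ref{prop:loc} and the 2-out-of-3 property, it is an equivalence. Exchanging the two flags as in Remark \ref{rmk:symmetry}, we find that $|T^{xs}|\to|T^{xw}|$ is an equivalence for either type $x$. Hence both maps in
\[
|T^{ss}|\to|T^{ws}|\to|T^{ww}|
\]
are equivalences. The second claim follows from the right-hand square of \eqref{eq:diagram} and Proposition \ref{prop:loc}.
\end{proof}

\begin{rmk}\label{rmk:discrete}
The semi-simplicial groupoid $Y^s$ is the nerve of a non-unital category of cobordisms with free boundary, whose objects carry germs of neighborhoods in the manner of \cite{ST}. We have shown that $K^\square(\Mfd^\theta)\simeq\Omega|Y^s|$, without thickening. So far we have used only that $\theta$-structures can be restricted and glued, and we may replace them by orientations. Taking $B$ to be a point, this equivalence and Theorem \ref{thm:alg} then apply to the $K$-theory of \cite{HMMRS}.
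\end{rmk}

\subsection{Collars and embeddings}

It remains to show that $u$ becomes an equivalence after thickening. We use two standard facts. First, the space of systems of disjoint bicollars of finitely many disjoint, closed, cooriented hypersurfaces is weakly contractible. Second, spaces of neat embeddings into $\RR^\infty_+$ are weakly contractible, also relative to collars. The following lemma puts these facts in a form suited to groupoids.

\begin{lem}\label{lem:choices}
Let $Z_\bullet$ be a simplicial groupoid. For each object $z\in Z_n$, let $P(z)$ be a set, functorial in isomorphisms and simplicial operators. Let $Z'_n$ be the groupoid of pairs $(z,\sigma)$ with $\sigma\in P(z)$. Suppose that, for all $n\geq0$ and $z\in Z_n$, every compatible family of elements on the proper faces of $z$ extends to an element of $P(z)$. Then $|Z'|\to|Z|$ is an equivalence.
\end{lem}

\begin{proof}
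A lift to $Z'_n$ of a string of $m$ isomorphisms in $Z_n$ is the same as an element of $P(z)$, where $z$ is its first object. For fixed $m$ and varying $n$, the map between the simplicial sets of such strings is therefore a trivial Kan fibration. Now realize in $m$.
\end{proof}

We apply the lemma to groupoids $Z_n=Z(\theta_n)$. Its hypothesis holds when $P(z)$ is the set of sections of a bundle over $B\times\Delta^n$ with weakly contractible fibers, because $(B\times\Delta^n,B\times\partial\Delta^n)$ is a CW pair.

\begin{prop}\label{prop:embed}
For each $q$, the map $u:N_q^\Delta\to(Y^s_q)^\Delta$ is an equivalence.
\end{prop}

\begin{proof}
Both sides are disjoint unions indexed by the labels. Fix $a_0<\cdots<a_q$, and let $C\subset Y^s_q$ be the corresponding summand. Let $0<\epsilon<1$ be so small that the intervals $[a_j-\epsilon,a_j+\epsilon]$ are disjoint. Let $N^\epsilon$ be the set of simplices with these levels which are cylindrical over these intervals, and whose $\theta$-structure is cylindrical over the intervals $[a_j-\epsilon/2,a_j+\epsilon/2]$. As $\epsilon$ decreases, the sets $N^\epsilon$ increase and exhaust the summand of $N_q$. It is thus enough to treat $N^\epsilon\to C$. We factor this map as
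\[
N^\epsilon\to C''\to C'\to C
\]
and show that each step thickens to an equivalence.

\emph{Step 1: Bicollars.} An object of $C'$ is an object $(M,D)$ of $C$ with disjoint fiberwise bicollars
\[
c_j:\fr D_j\times[-1,1]\to M\setminus\partial M,\qquad c_j^{-1}(D_j)=\fr D_j\times[-1,0].
\]
Morphisms must commute with the $c_j$ near $K:=K(D)$. The bicollars lie in $K$, except for the negative half of $c_0$ and the positive half of $c_q$. Morphisms see only the germs of these two outer halves.

Conversely, any germ of an outer half is represented by a full one. To obtain it, precompose with a compression of the interval which is the identity near $0$ and varies continuously over the base. So $C'$ is equivalent to the groupoid of objects of $C$ equipped with a germ along $K$ of a system of bicollars.

Compatible germs on the faces of $B\times\Delta^n$ glue to a germ over $B\times\partial\Delta^n$. We represent it by a system of bicollars, which extends over $B\times\Delta^n$ by the first standard fact. Lemma \ref{lem:choices} therefore applies to $C'\to C$.

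\emph{Step 2: Tangential structures.} On a bicollar, a $\theta$-structure is a family of bundle maps $\ell_t:\RR\oplus T_\pi\fr D_j\to\xi$, with $t\in[-1,1]$. Let $C''\subset C'$ be the full subgroupoid on which, near $K$, these are independent of $t$ for $|t|\leq1/2$. For $r\in[0,1]$, put
\[
\lambda_r(t):=(1-r)t+r\on{sign}(t)\max(0,2|t|-1).
\]
Replace $\ell_t$ by $\ell_{\lambda_r(t)}$. Since $\lambda_r(\pm1)=\pm1$, this is a deformation of the $\theta$-structure of $M$. Since $\lambda_r(t)$ lies between $0$ and $t$, it is functorial in germs and preserves $C''$. It starts at the identity and ends in $C''$. Pulling it back along the simplicial maps $\Delta^n\to\Delta^1$ gives a simplicial homotopy, which shows that $(C'')^\Delta\to(C')^\Delta$ is an equivalence.

\emph{Step 3: Embeddings.} Given an object of $C''$, consider the neat fiberwise embeddings
\[
e:K\to B\times[a_0,a_q]\times\RR^\infty_+
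\]
which satisfy the following conditions for every $j$.
\begin{itemize}
\item The part of $K$ at levels at most $a_j$ is $K\cap D_j$.
\item The part of $K$ over $[a_j-\epsilon,a_j+\epsilon]$ is its intersection with the $j$-th bicollar.
\item On that part, $e$ has the fiberwise form $c_j(z,t)\mapsto(a_j+\epsilon t,e_j(z))$.
\end{itemize}
These embeddings are the sections of a bundle with weakly contractible fibers. Indeed, the admissible level functions form a non-empty convex set, and the second standard fact applies first to the $e_j$ and then to the rest of $K$. By Lemma \ref{lem:choices}, adding $e$ to the data of $C''$ does not change the thickening.

Finally, the image of $e$ is an element $W\in N^\epsilon$. The formula in the third condition extends $e$ uniquely to a germ $(M,K)\to u(W)$ which respects the bicollars. This germ preserves $\theta$-structures by the definition of $C''$. Thus the groupoid of objects of $C''$ equipped with an embedding is equivalent to the set $N^\epsilon$, and its forgetful functor to $C$ is $u$.
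\end{proof}

We can now answer the question from the introduction.

\begin{thm}\label{thm:main}
For every parametrized tangential structure $\theta$, both maps in \eqref{eq:comparison} are equivalences. In particular, the comparison map
\[
\Omega B\Cobf(\theta)\longrightarrow K^\square(\Mfd^\theta_\Delta)
\]
is a weak equivalence.
\end{thm}

\begin{proof}
The maps are natural under change of base. Thickenings of bivariant theories are invariant under pullback along homotopy equivalences of the base (\cite[Section 2]{RS17}; see also \cite[Section 2.1]{MRS}). We may therefore assume that $B$ is a CW complex.

Realize and thicken the diagram \eqref{eq:diagram}. The maps $u$ and $\Tw(u)$ become equivalences by Proposition \ref{prop:embed}. All four maps of the right-hand square become equivalences by Propositions \ref{prop:loc} and \ref{prop:ends}, applied to each $\theta_n$. Hence $\pr$, $\psi$, and the top row become equivalences. By Lemmas \ref{lem:grids} and \ref{lem:iso}, so does $\varphi$.
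\end{proof}

\begin{rmk}\label{rmk:conventions}
To define the comparison map on the full edgewise subdivision, identities included, one must widen the cobordisms, since $W[a,a]$ is not $d$-dimensional. One then works with an equivalent model of cobordisms having long enough collars, and uses the grids $W[-b_i-\delta,a_j+\delta]$. Call this map $\varphi_\delta$. We have $\LL\varphi_\delta\simeq\psi_\delta\pr$, where $\psi_\delta$ cuts at the levels $a_j+\delta$. On chains of non-identity morphisms, which compute the classifying space, sliding $\delta$ to $0$ is a homotopy from $\psi_\delta$ to $\psi$. The map $\pr$ is an equivalence for the nerve of any unital category. Hence $\varphi_\delta$ is an equivalence as well.

One may also allow the widths of the collars, or the levels, to vary continuously over the base. They are then further contractible choices in the proof of Proposition \ref{prop:embed}. If the levels vary, the labels are omitted throughout.
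\end{rmk}

\subsection{The Euler characteristic}

We end with an application. Let $B$ be a point, and let $\theta_O$ be the structure given by the universal bundle on $X=BO(d)$.

\begin{const}
A weak flag $D$ determines a filtered retractive space over $X$, with subquotients
\[
X\cup_{D_i}D_j\qquad(i\leq j).
\]
These depend only on the germ along $K(D)$. We thus obtain a simplicial map from $Y(\theta_O)$ to Waldhausen's $S$-construction of retractive spaces over $X$. Applying it in families, and using Theorem \ref{thm:alg}, gives the Euler characteristic
\[
\chi:K^\square(\Mfd^{\theta_O}_\Delta)\to A(BO(d)).
\]
This is the map induced by $M\mapsto M\amalg X$, since the comparison of squares $K$-theory with Waldhausen $K$-theory in \cite{CKMZ} replaces a row of cofibrations by its subquotients. It takes disjoint unions to sums, and so is an infinite loop map.

Any $\theta$ over a point admits a bundle map to $\theta_O$. Composing with $\chi$ and the linearization $A(BO(d))\to A(\ast)\to K(\ZZ)$, we obtain
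\[
\chi_\ZZ:K^\square(\Mfd^\theta_\Delta)\to K(\ZZ).
\]
\end{const}

The category $\Cobf(\theta_O)$ is the full subcategory on the closed objects of Genauer's cobordism category $\Cob_d^\partial$ of manifolds with boundary. We recall two results about the latter. Genauer \cite{Gen} proved that $\Omega B\Cob^\partial_d\simeq Q(BO(d)_+)$. Raptis and Steimle \cite{RS14} extended the map of B\"okstedt and Madsen \cite{BM} to a map
\[
\tau:\Omega B\Cob_d^\partial\to A(BO(d)),
\]
which assigns to a chain of cobordisms the subquotients $X\cup_{W[a_i,a_i]}W[a_i,a_j]$. They proved that, under Genauer's equivalence, $\tau$ is the unit map of $A$-theory.

\begin{cor}\label{cor:euler}
The map $\chi$ factors up to homotopy through the unit $Q(BO(d)_+)\to A(BO(d))$. For every $\theta$ over a point with $X\neq\emptyset$, and every $n\geq0$, the image of
\[
\chi_\ZZ:\pi_nK^\square(\Mfd^\theta_\Delta)\to K_n(\ZZ)
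\]
equals the image of the unit $\pi^s_n\to K_n(\ZZ)$.
\end{cor}

\begin{proof}
For the flag $\psi(W)$, we have
\[
X\cup_{D_i}D_j=X\cup_{W[a_i,a_i]}W[a_i,a_j].
\]
By \eqref{eq:diagram}, the composite of $\chi$ with the comparison map is therefore the restriction of $\tau$ to $\Omega B\Cobf(\theta_O)$. The comparison map is an equivalence by Theorem \ref{thm:main}, so $\chi$ factors through $\tau$. This proves the first claim. It also shows that $\chi_\ZZ$ factors through the unit $QS^0\to K(\ZZ)$.

Conversely, the $d$-disk admits a $\theta$-structure, and its class defines an infinite loop map $QS^0\to K^\square(\Mfd^\theta_\Delta)$. The disk has Euler characteristic $1$, so the composite of this map with $\chi_\ZZ$ is the unit. The two images thus coincide.
\end{proof}

\end{document}
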